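\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tc}{\widetilde\chi}

\begin{document}
\title{The second eigenvalue of normal Cayley graphs of symmetric groups and of some of their subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
Let $T$ be a union of conjugacy classes of $S_n$ whose elements fix at least two points, and let $T_k$ consist of the elements of $T$ that move each of $1,\ldots,k$. We determine the second eigenvalue of $\Cay(S_n,T_k)$ for all $n$, $T$ and $k$: it always comes from the standard or the sign representation. This extends a theorem of Huang, Huang and Cioab\u{a} on $41$ families of sets $T$ with supports of size at most five. We also prove the conjecture of Parzanchevski and Puder that, for every $n\geq17$, the largest nontrivial eigenvalue of any conjugacy class of $S_n$ comes from one of eight specified representations. Neither the number of fixed points nor the bound $17$ can be lowered.

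\begin{flushleft}
\textbf{Keywords:} Second eigenvalue; Normal Cayley graph; Symmetric group; Character ratio.

\textbf{AMS Classification:} 05C50, 20C30
\end{flushleft}

\section{Introduction}\label{s-1}
Write $\lambda_1(G)\geq\lambda_2(G)\geq\cdots$ for the adjacency eigenvalues of a graph $G$. For an inverse-closed set $T\subseteq S_n\setminus\{e\}$, the \emph{Cayley graph} $\Cay(S_n,T)$ joins each $\gamma\in S_n$ to the elements $\tau\gamma$ with $\tau\in T$. Its eigenvalues are those of $\sum_{\tau\in T}\tau$ in the irreducible representations of $S_n$. An eigenvalue coming from a representation of degree greater than one is called \emph{nontrivial}, and $\Lambda(T)$ denotes the largest of these. The set $T$ and its Cayley graph are \emph{normal} if $T$ is a union of conjugacy classes. We write $\supp(\tau)$ for the set of points of $[n]=\{1,\ldots,n\}$ moved by $\tau$, and put
$$T_k=\{\tau\in T\mid [k]\subseteq\supp(\tau)\},\qquad G_k=\Cay(S_n,T_k).$$
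Thus $T_0=T$, whereas $G_k$ is in general not normal for $k\geq1$. The $n\times n$ matrix of $\sum_{\tau\in T_k}\tau$ in the action on $[n]$ is a quotient matrix of $G_k$. For normal $T$ and $k\leq n-2$, its second eigenvalue was found in \cite{HHC} to be
\begin{equation}\label{beta}
\beta_k=|\{\tau\in T_k\mid \tau(k+1)=k+1\}|-|\{\tau\in T_k\mid \tau(k+2)=k+1\}|.
\end{equation}

Caputo, Liggett and Richthammer \cite{CLR} proved Aldous' conjecture that the action on $[n]$ yields the second eigenvalue for every set of transpositions. Huang, Huang and Cioab\u{a} \cite{HHC} studied the $56$ families of connected normal Cayley graphs with $m=\max_{\tau\in T}|\supp(\tau)|\leq5$. By a recursion and a computation in $S_7$, they proved for $41$ of these families that $\lambda_2(G_k)=\beta_k$ whenever $n\geq7$ and $k<m$. They asked for $\lambda_2(G_0)$ in the other $15$.

Later work has gone in two directions. The first is asymptotic and concerns $k=0$. Using the character bounds of Larsen and Shalev \cite{LS}, Parzanchevski and Puder \cite{PP} showed that, for $n$ beyond an unspecified threshold, $\Lambda(T)$ comes from one of eight representations when $T$ is a single class, and from the standard representation when the class has at least two fixed points. The first statement fails for $n=16$, and they conjectured that it holds for all $n\geq17$ \cite[Conjecture 1.8]{PP}. Building on \cite{PP}, Li, Xia and Zhou \cite{LXZ1} treated several kinds of normal sets, and Lv and Zhou \cite[Theorem 1.3]{LZ} recently determined $\lambda_2(G_0)$ for every normal $T$ with $m\leq n-2$, again for sufficiently large $n$. The second direction concerns cycles. Li, Xia and Zhou studied normal sets of cycles in \cite{LXZ2}. In \cite{LXZ3} they settled a conjecture of Siemons and Zalesski \cite{SZ} on the graphs $G_k$ for a single class of cycles.

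In this paper we prove that
$$\lambda_2(G_k)=\max\Big\{\beta_k,\ \sum_{\tau\in T_k}\sgn(\tau)\Big\}$$
for every $n$, every normal $T$ with $m\leq n-2$, and every $k\leq m$ (Theorem \ref{main}). There are no exceptional cases. On the way we prove the conjecture of Parzanchevski and Puder (Theorem \ref{eight}), and we find the best constant in their comparison of spectral gaps for arbitrary normal sets (Corollary \ref{gap}). In place of asymptotic character bounds we use the explicit estimates of Section \ref{s-2}. Small cases are settled by the published character tables of $S_n$ for $n\leq10$ and by arithmetic recorded in the text.

\section{Main tools}\label{s-2}
We refer to \cite{JK} for the branching and Murnaghan--Nakayama rules, $\beta$-sets and quotients, Young's orthogonal form, and the character tables for $n\leq10$. For a partition $\alpha\vdash n$, let $\chi^\alpha$ be its character, $d_\alpha$ its degree, and $\tc^\alpha=\chi^\alpha/d_\alpha$. If $T$ is normal, then $\alpha$ contributes the single eigenvalue $\sum_{\tau\in T}\tc^\alpha(\tau)$.

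The conjugate partition satisfies $\chi^{\alpha'}=\sgn\cdot\chi^\alpha$, so we may replace $\alpha$ by $\alpha'$ when estimating absolute values. The \emph{level} of $\alpha$ is
$$L(\alpha)=n-\max\{\alpha_1,\alpha_1'\},$$
and $\alpha$ is \emph{nonlinear} if $L(\alpha)\geq1$. Removing a cell lowers the level by at most one.

For $\sigma\in S_n$, let $c_i$ be its number of $i$-cycles, $p$ its number of nontrivial cycles, and $q$ its number of \emph{long} cycles, meaning those of length at least three. Cycle types are written in square brackets, as in $[3^2\,2\,1]$. Put
\begin{equation}\label{tworow}
d(n,\ell)=d_{(n-\ell,\ell)}=\binom n\ell-\binom n{\ell-1}=\frac{n(n-1)\cdots(n-\ell+2)\,(n-2\ell+1)}{\ell!}.
\end{equation}
Recall that $\chi^{(n-\ell,\ell)}(\sigma)$ is the number of $\sigma$-invariant $\ell$-sets minus the number of $\sigma$-invariant $(\ell-1)$-sets. We also use the following formulas (see \cite[Table 1]{PP}):
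\begin{equation}\label{poly}
\begin{aligned}
\chi^{(n-1,1)}&=c_1-1,&\chi^{(n-3,3)}&=\tfrac16c_1(c_1-1)(c_1-5)+(c_1-1)c_2+c_3,\\
\chi^{(n-2,2)}&=\tfrac12c_1(c_1-3)+c_2,&\chi^{(n-3,2,1)}&=\tfrac13c_1(c_1-2)(c_1-4)-c_3,\\
\chi^{(n-2,1,1)}&=\tbinom{c_1-1}2-c_2,&\chi^{(n-3,1^3)}&=\tbinom{c_1-1}3-(c_1-1)c_2+c_3.
\end{aligned}
\end{equation}

We begin with three general bounds. The inequality $|\chi^\alpha(\sigma)|\leq p!$ is due to Larsen \cite{La}, and part (iii) is a theorem of Fomin and Lulov \cite{FL}. Define
$$b(0),\ldots,b(9)=1,\ 1,\ 2,\ 3,\ 8,\ 20,\ 80,\ 210,\ 672,\ 2688,$$
and let $h(N)=1,2,3,4,5$ on the ranges $N\leq5$, $6\leq N\leq8$, $9\leq N\leq14$, $15\leq N\leq20$, $21\leq N\leq26$, respectively.

\begin{lem}\label{uniform}
Let $\alpha\vdash n$, and let $\sigma\in S_n$ have $c_1\leq1$.
\begin{enumerate}[(i)]
\item We have $|\chi^\alpha(\sigma)|\leq p!$. If $c_2\leq1$, then $|\chi^\alpha(\sigma)|\leq q!$.
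\item If $n\leq26$ and $c_2\leq9$, then $|\chi^\alpha(\sigma)|\leq b(c_2)\prod_{i=0}^{q-1}h(n-3i)$. If $c_2=2$ and $c_3\geq1$, the last factor of the product may be omitted.
\item If $\sigma$ has type $[2^a]$, then $\chi^\alpha(\sigma)^2\leq4^a\binom{2a}a^{-1}d_\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
The rim hooks of length $j$ of a partition of $N$ correspond to the removable cells of its $j$-quotient, a $j$-tuple of partitions of total size at most $w=\lfloor N/j\rfloor$. A partition with $t$ removable cells has at least $2t-1$ cells. So the number of these rim hooks is at most
\begin{equation}\label{hooks}
\min\{w,\lfloor(w+j)/2\rfloor\}.
\end{equation}
Moreover, at the types $[j^c]$ and $[j^c\,1]$ a nonzero character value has absolute value
\begin{equation}\label{quot}
c!\prod_\eta d_\eta/|\eta|!,
\end{equation}
where $\eta$ runs over the $j$-quotient, which then has total size $c$.

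For (i), apply the Murnaghan--Nakayama rule to the longest cycle first. When $i$ nontrivial cycles remain and the longest has length $j$, we have $N\leq ij+1$, so there are at most $i$ choices. This gives $p!$. Now let $c_2\leq1$. When $i$ long cycles remain we have $N\leq ij+3$, so (\ref{hooks}) is at most $i$ unless the remaining type is $[3\,2\,1]$ or $[3^2\,2\,1]$. The character values at these two types are bounded by $1$ and $2$ in absolute value, and those at $[2\,1]$, $[2]$ and $[1]$ by $1$. This gives $q!$.

For (ii), remove the long cycles first. The number (\ref{hooks}) is at most $h(N)$ for all $j\geq3$, and $b(c)$ is the maximum of (\ref{quot}) for $j=2$. The last assertion holds because the character values at $[3\,2^2]$ and $[3\,2^2\,1]$ have absolute value at most $2=b(2)$.
\end{proof}

The next lemma handles all partitions with a long first row at once.

\begin{lem}\label{wide}
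Let $L(\alpha)=\ell\leq n/2$, and let $\sigma\neq e$ have $c_1\leq1$. Let $\mathcal C$ consist of all nontrivial cycles of $\sigma$ but one. If $c_2\leq1$ and $q\geq1$, we may instead let $\mathcal C$ consist of all long cycles but one. If $A$ is the number of subsets of $\mathcal C$ of total length at most $\ell$, then
$$|\tc^\alpha(\sigma)|\leq A/d(n,\ell).$$
\end{lem}
\begin{proof}
Write $\alpha=(n-\ell,\nu)$ with $\nu\vdash\ell$. Take a standard tableau of shape $(n-\ell,\ell)$, and rearrange its second row according to a standard tableau of shape $\nu$. The result is a standard tableau of shape $\alpha$ that determines both. Hence
\begin{equation}\label{dim}
d_\alpha\geq d(n,\ell)\,d_\nu.
\end{equation}

By Lemma \ref{uniform}(i), the cycles outside $\mathcal C$ form a permutation with character values in $\{0,\pm1\}$. So $|\chi^\alpha(\sigma)|$ is at most the number of ways of removing from $\alpha$, in a fixed order, rim hooks with the lengths in $\mathcal C$. Represent $\alpha$ by a $\beta$-set of beads and mark the largest bead. The unmarked beads form a $\beta$-set of $\nu$, and each removal moves one bead down to an empty position.

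Let $\mathcal B\subseteq\mathcal C$ be the set of steps at which an unmarked bead moves. These steps are rim hook removals from $\nu$, so $\mathcal B$ has total length at most $\ell$. The whole sequence of removals is determined by $\mathcal B$ and the resulting chain of subpartitions of $\nu$. For given $\mathcal B$ the sizes in this chain are prescribed, so distinct chains refine to distinct standard tableaux of shape $\nu$. Therefore $|\chi^\alpha(\sigma)|\leq Ad_\nu$, and (\ref{dim}) finishes the proof.
\end{proof}

For the other partitions we need two more lemmas. Put $D(n)=17\cdot2^{n-7}$ for $n\leq26$, and $D(n)=2^{(n-26)/2}D(26)$ for $n\geq26$. The induction in the next proof follows a familiar pattern, also used in \cite{PP}.

\begin{lem}\label{degree}
Suppose that $L(\alpha)\geq n/2$ and that $\alpha$ has at least three rows and three columns. Then $d_\alpha\geq D(n)$, unless $\alpha$ is $(3^3)$, $(4^3)$ or $(3^4)$, of degree $42$, $462$ and $462$.
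\end{lem}
\begin{proof}
Let $e_\ell=(\ell-1)d(2\ell,\ell)$. Then $e_3=10\geq D(6)$ and $e_{13}=8914800\geq D(26)$, and
$$3\leq\frac{e_{\ell+1}}{e_\ell}=\frac{\ell(4\ell+2)}{(\ell-1)(\ell+2)}\leq4\qquad(\ell\geq4).$$
It follows that $e_\ell\geq2D(2\ell-1)\geq D(2\ell)$ for all $\ell\geq3$.

We use induction on $n$ and work up to conjugation. If $\alpha=(\ell,\nu)$ with $n=2\ell$, then $\nu$ is nonlinear. Either $d_\nu\geq\ell-1$, so that $d_\alpha\geq e_\ell$ by (\ref{dim}), or $\alpha=(4,2,2)$ and $d_\alpha=56\geq D(8)$. If $\alpha=(\ell-1,\ell-1,1)$, the hook formula gives $d_\alpha=e_\ell/2\geq D(n)$.

In all other cases, removing a cell preserves the hypotheses. If $\alpha$ is not a rectangle, the branching rule gives $d_\alpha\geq2D(n-1)\geq D(n)$, unless an exceptional partition is reached. That happens only for $(4,3,3)$, $(5,4,4)$ and $(4^3,1)$, whose degrees $210$, $2574$ and $3432$ exceed $D(n)$.

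If $\alpha$ is a rectangle and $n\geq28$, removing two cells gives $d_\alpha\geq2D(n-2)=D(n)$. The rectangles $(5^3)$, $(4^4)$, $(6^3)$, $(5^4)$, $(7^3)$ have degrees $6006$, $24024$, $87516$, $1662804$, $1385670$, each exceeding $D(n)$. The remaining rectangles $(8^3)$, $(6^4)$, $(5^5)$, $(9^3)$ have degrees above $2\cdot10^7>D(27)$.
\end{proof}

\begin{lem}\label{contract}
Let $n\geq12$ and $L(\alpha)\geq n/2$. Let $\sigma^*\in S_{n-j}$ be obtained from $\sigma\in S_n$ by deleting some cycles together with their $j$ points. Then
$$|\tc^\alpha(\sigma)|\leq\theta\max\{|\tc^\mu(\sigma^*)|:\mu\vdash n-j,\ \mu\subseteq\alpha\}$$
in each of the following cases:
\begin{enumerate}[(i)]
\item one cycle of length $j\geq4$ is deleted, and $\theta=1/2$;
\item one $3$-cycle is deleted, and $\theta=3/4$;
\item two $2$-cycles are deleted, and $\theta=7/11$; if $n\geq20$, one may take $\theta=5/8$.
\end{enumerate}
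\end{lem}
\begin{proof}
Let $x$ and $y$ be the values of $\tc^\alpha$ at a $3$-cycle and at a double transposition. Let $C_i$ be the sum of the $i$th powers of the contents of the cells of $\alpha$. The classical formulas of Frobenius read
$$x=\frac{3C_2-3\binom n2}{n(n-1)(n-2)},\qquad y=\frac{4\,(C_1^2-3C_2+n(n-1))}{n(n-1)(n-2)(n-3)}.$$
The arm and leg lengths $t$ of the diagonal cells satisfy $t\leq n/2-1$ and $\sum(t+\frac12)=n$. Hence $C_2=\frac13\sum(t+\frac12)t(t+1)\leq n^2(n-2)/12$. Treating arms and legs separately gives $|C_1|\leq n(n-2)/4$. Since also $C_2\geq C_1^2/n$, we get
$$x\leq\frac14,\qquad y\leq\frac{n-2}{4(n-1)}+\frac4{(n-2)(n-3)}.$$
The last expression is at most $3/11$ for $n\geq12$, and at most $1/4$ for $n\geq20$.

Let $\tau\in S_j$ be the deleted part. For a partition $\eta$, let $\pi_\eta d_\alpha$ be the dimension of the $\eta$-isotypic part of the restriction of $\alpha$ to $S_{|\eta|}$. Restricting $\alpha$ to $S_{n-j}\times S_j$ shows that the required inequality holds with
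$$\theta_0=\sum_{\eta\vdash j}\pi_\eta|\tc^\eta(\tau)|$$
in place of $\theta$. Put $\pi=\pi_{(3)}+\pi_{(1^3)}$. Then $x=\pi-(1-\pi)/2$, so $\pi\leq1/2$.

In case (i), $\theta_0d_\alpha$ is the number of hook constituents of the restriction to $S_j$, counted with multiplicity. Each of them contains a linear character of $S_3$, so $\theta_0\leq\pi$. In case (ii), $\theta_0=(1+\pi)/2$. In case (iii), each $\tc^\eta(\tau)$ is $1$ or $-1/3$, so $\theta_0=(1+y)/2$.
\end{proof}

\section{Normal Cayley graphs}\label{s-3}
We first show that partitions of level at least five contribute little at permutations with at most one fixed point. Put
$$E(n)=d_{(n-2,1,1)}=\binom{n-1}2,\qquad F(n)=d_{(n-3,2,1)}=\frac{n(n-2)(n-4)}3,$$
$$u=u(\sigma)=\max\{1,c_2-1\},\qquad v=v(\sigma)=\max\{1,2c_3\},$$
except that we set $v=2$ for the single type $[4^4\,1]$.

\begin{lem}\label{high}
Let $n\geq17$, $L(\alpha)\geq5$ and $c_1\leq1$. Then
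\begin{enumerate}[(a)]
\item $|\tc^\alpha(\sigma)|\leq u/E(n)$;
\item $|\tc^\alpha(\sigma)|\leq v/F(n)$ if $c_1=1$ and $c_2\leq1$.
\end{enumerate}
\end{lem}

\begin{table}[ht]
\centering\small
\caption{Bounds for Lemma \ref{high}. In each pair of rows, the first gives upper bounds and the second gives lower bounds. Rows involving $v$ refer to part (b).}\label{tab-1}
\begin{tabular}{lrrrrrrrrr}
\toprule
$n$&17&18&19&20&21&22&23&24&25\\
\midrule
$2^{p-1}/u$&32&32&64&64&64&128&128&187&256\\
$\delta_6/E$&40&35&101&98&178&229&291&364&449\\
\midrule
$2^{q-1}/v$ \ ($c_3\geq1$)&4&4&4&8&8&8&8&16&16\\
$\delta_6/F$&4&3&9&8&15&18&22&26&30\\
\midrule
$2^{q-1}/v$ \ ($c_3=0$)&4&8&8&8&16&16&16&16&32\\
$\delta_8/F$&4&3&10&8&26&22&68&59&149\\
\midrule
$P$&72&288&288&288&1440&1440&1440&7200&7200\\
$D/E$&145&256&455&814&1465&2652&4822&8807&16146\\
\midrule
$\min\{q!,P\}/v$&12&24&30&60&120&120&180&504&720\\
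$D/F$&15&25&43&72&123&211&364&633&1107\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
Let $\ell=L(\alpha)$. In Lemma \ref{wide} we use the first choice of $\mathcal C$ for (a) and the second for (b). Counting points gives
\begin{equation}\label{count}
p\leq n/2,\quad c_2\geq3p-n,\qquad\mbox{and in (b)}\qquad q\leq(n-1)/3,\quad c_3\geq4q-n+1.
\end{equation}
We use induction on $n$, which is needed only in Case 5.

\medskip\noindent\textbf{Case 1.} $\ell=5$; or, in (b), $c_3=0$ and $\ell\leq7$.

For (a) we have $A\leq1+\binom p2\leq n(n-3)(n-9)/60=d(n,5)/E(n)$. For (b), a subset counted by $A$ has at most one element, so $A\leq q$. By (\ref{count}), $q/v\leq\lfloor(n-1)/4\rfloor$, and $q/v\leq3$ when $n=17$. On the other hand,
$$\frac{d(n,\ell)}{F(n)}\geq\frac{d(n,5)}{F(n)}=\frac{(n-1)(n-3)(n-9)}{40(n-4)}.$$
This exceeds $3$ for $n=17$, exceeds $4$ for $n=18$, and exceeds $(n-1)/4$ for $n\geq19$.

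\medskip\noindent\textbf{Case 2.} $n\geq26$ and $6\leq\ell<n/2$.

Take $j=2$ in (a). In (b), take $j=3$ if $c_3\geq1$ and $j=4$ otherwise. The set $\mathcal C$ has at most $n/j-1$ cycles, each of length at least $j$. With $\Phi_2=E$, $\Phi_3=F/2$ and $\Phi_4=F$, it is therefore enough to prove
\begin{equation}\label{binom}
\Phi_j(n)\sum_{0\leq i\leq\ell/j}\binom{n/j-1}i\leq d(n,\ell).
\end{equation}
As a polynomial in $n$, the $i$th term on the left has the roots $j,2j,\ldots,ij$, together with $1,2$ or with $0,2,4$. The roots of $d(n,\ell)$ are $0,1,\ldots,\ell-2$ and $2\ell-1$. The former can be matched injectively with roots of $d(n,\ell)$ that are at least as large: send $ij$ to $2\ell-1$ if $i\geq1$; if the root $j$ is still repeated, send one copy to $j+1$; and keep all others in place. So the ratio of the left side of (\ref{binom}) to the right side is nonincreasing for $n\geq2\ell$. It remains to check $n=26$ for $\ell\leq12$, and $n=2\ell+1$ for $\ell\geq13$.

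For $n=26$ the numbers $\Phi_j$ are $300$, $2288$, $4576$. If $\ell\leq7$, the three sums are at most $299$, $37$, $7$, while $d(26,\ell)\geq164450$. If $8\leq\ell\leq12$, they are at most $2510$, $256$, $64$, while $d(26,\ell)\geq904475$. So (\ref{binom}) holds.

For $n=2\ell+1$ the left side is at most $\Phi_j(n)2^{2\ell/j}$. When $\ell=13$, this is at most $2662400<2674440=d(27,13)$. Increasing $\ell$ by one multiplies this bound by less than $3$, and multiplies $d(2\ell+1,\ell)$ by more than $3$.

\medskip\noindent\textbf{Case 3.} $n\leq25$ and $6\leq\ell\leq n/2$.

Let $\delta_i=\min\{d(n,t)\mid i\leq t\leq n/2\}$. We use $A\leq2^{p-1}$ in (a) and $A\leq2^{q-1}$ in (b). In (b) with $c_3=0$, Case 1 allows us to assume $\ell\geq8$. The first three pairs of rows of Table \ref{tab-1}, obtained from (\ref{tworow}) and (\ref{count}), settle everything except (b) for $n=18$.

In that case $d(18,\ell)/F(18)>3.6$. Omit a shortest long cycle when forming $\mathcal C$. If $q\geq3$, then $\mathcal C$ has total length at least $10$, so $A\leq2^{q-1}-1$. Thus $A/v\leq3.5$ unless $\sigma$ has type $[5\,4^3\,1]$. For this type, $A\leq7<d(18,\ell)/F(18)$ when $\ell\leq8$, and $\chi^{(9,9)}(\sigma)=3$. The partitions of level $9$ other than $(9,9)$ and its conjugate fall under Case 4.

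\medskip\noindent\textbf{Case 4.} $\ell\geq n/2$, $\alpha$ has at least three rows and three columns, and either $n\leq20$, or $n\leq25$ and $c_2\leq1$.

Here $d_\alpha\geq D(n)$. Suppose first that $c_2\leq1$, and put $P=h(n)h(n-3)h(n-6)\cdots$. By Lemma \ref{uniform}, $|\chi^\alpha(\sigma)|\leq\min\{q!,P\}$. The last two pairs of rows of Table \ref{tab-1} give (b), and give (a) for $n\neq18$. For $n=18$ we have $|\chi^\alpha(\sigma)|\leq120$, either because $q\leq5$ or by (\ref{quot}) for the type $[3^6]$. This suffices.

Now let $c_2\geq2$ and $n\leq20$. For the type $[2^{n/2}]$ we have $u/E(n)=1/(n-1)$, and Lemma \ref{uniform}(iii) gives $\tc^\alpha(\sigma)^2\leq6/D(n)<1/(n-1)^2$. For the other types, apply Lemma \ref{uniform}(ii). Its product has at most $\lfloor(n-2c_2)/3\rfloor$ factors. When $c_2=2$ one fewer is enough, by the last part of that statement if $c_3\geq1$, and because $q\leq(n-4)/4$ if $c_3=0$. Maximizing over $c_2$ gives
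$$|\chi^\alpha(\sigma)|/u\leq140,\ 256,\ 384,\ 560\qquad\mbox{for }n=17,\ 18,\ 19,\ 20,$$
the maxima occurring at $c_2=7,6,8,7$. These numbers do not exceed $D(n)/E(n)$.

\medskip\noindent\textbf{Case 5.} $\ell\geq n/2$, and either $n\geq21$ and $c_2\geq2$, or $n\geq26$ and $c_2\leq1$.

In each use of Lemma \ref{contract} below, the partitions $\mu$ have size at least $17$ and level at least $5$, so the induction hypothesis applies to them.

If $c_2\geq2$, delete two $2$-cycles. Then (a) follows from $u(\sigma^*)\leq u(\sigma)$ and $\frac58E(n)\leq E(n-4)$.

If $c_2\leq1$ and $c_3\geq1$, delete a $3$-cycle. Then (a) follows from $\frac34E(n)\leq E(n-3)$. In (b) we have $v(\sigma^*)/v(\sigma)\leq(n-4)/(n-1)$, and for $n\geq26$,
$$\frac{n-4}{n-1}\cdot\frac{F(n)}{F(n-3)}=\frac n{n-1}\cdot\frac{n-2}{n-3}\cdot\frac{n-4}{n-5}\cdot\frac{n-4}{n-7}<1.32<\frac43.$$

If $c_2\leq1$, $c_3=0$ and $q\geq6$, delete a shortest long cycle. Its length satisfies $4\leq j\leq n/6$, and $u(\sigma^*)=v(\sigma^*)=1$. Both $E(n-j)/E(n)$ and $F(n-j)/F(n)$ are at least $(1-\frac j{n-4})^3\geq(53/66)^3>1/2$, as required.

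Finally, if $c_2\leq1$ and $q\leq5$, then $|\chi^\alpha(\sigma)|\leq120$. Either $d_\alpha\geq D(n)$, or $n$ is even and $d_\alpha=d(n,n/2)$. Both numbers exceed $120F(n)$ at $n=26$ and grow faster than $F(n)$ afterwards. Hence $|\tc^\alpha(\sigma)|\leq1/F(n)\leq1/E(n)$.
\end{proof}

We next obtain a weaker bound that is valid for every $n$. We call a pair consisting of a cycle type and a partition \emph{exceptional} if it appears in Table \ref{tab-2}, possibly after conjugating the partition.

\begin{table}[ht]
\centering\small
\caption{The exceptional pairs.}\label{tab-2}
\begin{tabular}{lll@{\qquad\qquad}lll}
\toprule
type&$\alpha$&$|\tc^\alpha|$&type&$\alpha$&$|\tc^\alpha|$\\
\midrule
$[2^a]$, $a\geq2$&$(n-2,2)$&$1/(n-3)$&$[2^a\,1]$, $a\geq2$&$(n-2,1,1)$&$1/(n-2)$\\
$[2^a]$, $3\leq a\leq7$&$(a,a)$&$\frac35,\frac37,\frac5{21},\frac5{33},\frac{35}{429}$&$[3\,1]$&$(2,2)$&$1/2$\\
$[3^2]$&$(3,3)$&$2/5$&$[3\,2\,1]$&$(3,3)$&$1/5$\\
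$[3^3]$&$(3,3,3)$&$1/7$&$[2^4\,1]$&$(3,3,3)$&$1/7$\\
\bottomrule
\end{tabular}
\end{table}

\begin{lem}\label{few}
Let $\alpha\vdash n$ be nonlinear, and let $\sigma\in S_n$ have $c_1\leq1$. Unless the pair is exceptional,
$$|\tc^\alpha(\sigma)|\leq\frac1{n-1+c_1}.$$
\end{lem}
\begin{proof}
For $n\leq10$ this is read from the character tables. Let $n\geq11$ and $\ell=L(\alpha)$, and use induction on $n$. For $\ell\leq2$ the assertion follows from (\ref{poly}). For $n\geq17$ and $\ell\geq5$ it follows from Lemma \ref{high}(a), since $u\leq(n-2-c_1)/2$.

Lemma \ref{wide} covers the other cases with $\ell<n/2$. For $\ell=3$ we have $A\leq p$ and $(n-1+c_1)p\leq\binom n2\leq d(n,3)$. For $\ell=4,5$ we have $nA\leq n\big(1+\binom{\lfloor n/2\rfloor}2\big)\leq d(n,\ell)$. For $6\leq\ell<n/2$ and $n\leq16$ we have $nA\leq n2^{\lfloor n/2\rfloor-1}\leq d(n,\ell)$.

We are left with $11\leq n\leq16$ and $\ell\geq n/2$. Unless $\alpha$ or $\alpha'$ is $(n/2,n/2)$, Lemma \ref{degree} gives
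\begin{equation}\label{small}
d_\alpha\geq272,\ 462,\ 1088,\ 2176,\ 4352,\ 8704\qquad\mbox{for }n=11,\ldots,16.
\end{equation}

Suppose that $\sigma$ has a long cycle. If $n\geq12$, $c_2\geq2$ and the type is not $[3^3\,2^2]$, delete two $2$-cycles. The resulting partitions are nonlinear, no exceptional pair arises, and $\frac7{11}\leq\frac{n-5+c_1}{n-1+c_1}$. So Lemma \ref{contract} completes the step. In the remaining cases $p\leq5$, and $p\leq4$ for $n\leq13$ apart from the types $[3\,2^4]$ and $[3^3\,2^2]$. By Lemma \ref{uniform}, $|\chi^\alpha(\sigma)|$ is then at most $24$ for $n\leq13$ and at most $120$ for $n\geq14$, so (\ref{small}) suffices. For $\alpha=(n/2,n/2)$, use instead Lemma \ref{wide} and $n2^{p-1}\leq d(n,n/2)$.

Suppose now that $\sigma$ is an involution. For $n=11,13,15$ we have $n|\chi^\alpha(\sigma)|\leq nb(c_2)=220,1040,3150$, and (\ref{small}) suffices. For $n=12,14,16$, Lemma \ref{uniform}(iii) gives the assertion as soon as $d_\alpha\geq537,807,1146$, respectively. Since $D(12)=544$ and $d(16,8)=1430$, this leaves only $(6,6)$, $(7,7)$ and $(4^3)$, up to conjugation. The first two are exceptional. For the last, (\ref{quot}) gives the ratio $30/462<1/11$.
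\end{proof}

The following theorem is \cite[Proposition 2.3]{PP} with the restriction to large $n$ removed. The averaging argument in its proof is taken from that paper.

\begin{thm}\label{ratio}
If $\sigma\in S_n$ has $c_1\geq2$ fixed points and $\alpha\vdash n$ is nonlinear, then
$$|\tc^\alpha(\sigma)|\leq\frac{c_1-1}{n-1}.$$
\end{thm}
\begin{proof}
Equality holds if $\sigma=e$ or $L(\alpha)=1$, so assume otherwise. Let $\sigma^-\in S_{n-1}$ be obtained by deleting a fixed point. The branching rule gives the convex combination
\begin{equation}\label{avg}
\tc^\alpha(\sigma)=\sum_\kappa\frac{d_\kappa}{d_\alpha}\,\tc^\kappa(\sigma^-),
\end{equation}
where $\kappa\subset\alpha$ has size $n-1$ and is nonlinear. If $c_1>2$, induction gives the bound $(c_1-2)/(n-2)$, which is enough. If $c_1=2$, Lemma \ref{few} gives the result unless some $\kappa$ is exceptional for $\sigma^-$. Up to conjugation, these cases are
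\begin{equation}\label{list}
\begin{array}{lll}
\mbox{type of }\sigma&\alpha&|\tc^\alpha(\sigma)|\\ \hline
{[3\,1^2]}&(3,2)&1/5\\
{[3\,2\,1^2]}&(4,3),\ (3,3,1)&1/14,\ 1/21\\
{[2^4\,1^2]}&(4,3,3)&1/35\\
{[2^a\,1^2]},\ a\geq2\quad&(n-2,1,1),\ (n-3,2,1),\ (n-3,1^3)\quad&\frac1{n-1},\ 0,\ \frac3{(n-1)(n-3)}
\end{array}
\end{equation}
and each ratio is at most $1/(n-1)$.
\end{proof}

We can now prove the conjecture of Parzanchevski and Puder. Let $\mathcal E_n$ consist of
$$(n-1,1),\ (n-2,2),\ (n-3,3),\ (n-3,2,1),\ (n-4,4),\ (n-1,1)',\ (n-2,2)',\ (n-2,1,1)'.$$

\begin{thm}\label{eight}
Let $n\geq17$, and let $T$ be the conjugacy class of $\sigma\in S_n\setminus\{e\}$. Then
$$\Lambda(T)=|T|\max_{\alpha\in\mathcal E_n}\tc^\alpha(\sigma).$$
\end{thm}
\begin{proof}
Let $M$ be the maximum on the right. We must show that $\tc^\alpha(\sigma)\leq M$ for every nonlinear $\alpha$. For $c_1\geq2$ this is Theorem \ref{ratio}. If $c_1=0$ and $\sigma$ is odd, then $(n-1,1)'$ gives $M\geq1/(n-1)$. Lemma \ref{few} then applies, and its exceptional partitions lie in $\mathcal E_n$.

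So assume that $c_1=1$, or that $c_1=0$ and $\sigma$ is even. Call $\sigma$ \emph{special} if it is even with $c_1=1$ and $c_2\leq1$. From (\ref{poly}) and $d(n,2)<E(n)$ we obtain the following lower bounds.
\begin{itemize}
\item If $c_1=0$, then $M\geq\max\{1,c_2\}/E(n)\geq u/E(n)$. Use $(n-2,2)$ if $c_2\geq1$, and $(n-2,1,1)'$ if $c_2=0$.
\item If $c_1=1$ and $\sigma$ is not special, then $M\geq u/E(n)$. Use $(n-2,2)$, $(n-2,1,1)'$ or $(n-2,2)'$ according as $c_2\geq2$, $c_2=1$ or $c_2=0$.
\item If $\sigma$ is special, then $M\geq v/F(n)$. Use $(n-3,3)$, whose degree is less than $F(n)/2$, if $c_3\geq1$. Use $(n-3,2,1)$ if $c_3=0$, except that for the type $[4^4\,1]$ we use $\tc^{(13,4)}(\sigma)=1/425>2/F(17)$.
\end{itemize}
Lemma \ref{high} now disposes of all levels $L(\alpha)\geq5$. In levels one and two, the only partition outside $\mathcal E_n$ is $(n-2,1,1)$. Its ratio is $(1-c_1-c_2)/E(n)\leq M$.

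Consider level three. If $c_1=1$, the characters of $(n-3,3)$, $(n-3,2,1)$ and $(n-3,1^3)$ take the values $c_3$, $1-c_3$ and $c_3$, and the first has the least degree. So the largest absolute ratio is attained, with positive sign, by $(n-3,3)$ if $c_3\geq1$ and by $(n-3,2,1)$ if $c_3=0$. If $c_1=0$, then $\sigma$ is even and only $(n-3,1^3)$ needs attention. Its degree is $E(n)(n-3)/3$, and its value is
$$c_2+c_3-1\leq\max\{1,c_2\}(n-3)/3.$$
Here we used that an even permutation with $c_2\geq1$ has $c_3\leq(n-4)/3$.

Finally consider level four. If $\sigma$ is not special, Lemma \ref{wide} applies with
$$A\leq1+p+\binom{c_2}2\leq u\Big(1+\frac{3n}4\Big)\leq u\,\frac{n(n-7)}{12}=u\,\frac{d(n,4)}{E(n)}.$$
If $\sigma$ is special, conjugate partitions give equal values. By \cite[Table 1]{PP}, the characters of $(n-4,3,1)$, $(n-4,2,2)$ and $(n-4,1^4)$ take the nonpositive values $-c_4$, $-c_2$ and $-c_4$. That of $(n-4,2,1,1)$ takes the value $c_4+c_2-1\leq(n-1)/4$ and has degree $n(n-2)(n-3)(n-5)/8\geq F(n)(n-1)/4$. Its ratio is therefore at most $1/F(n)\leq M$.
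\end{proof}

\begin{remark}
As noted in \cite{PP}, Theorem \ref{eight} fails for $n=16$ and the type $[5^3\,1]$, where the maximum is attained by $(11,5)$.
\end{remark}

For arbitrary normal sets, the next inequality was proved in \cite[Theorem 1.10]{PP} with an unspecified factor $1-o(1)$.

\begin{cor}\label{gap}
For $n\geq13$ and every normal set $T\subseteq S_n\setminus\{e\}$,
$$|T|-\Lambda(T)\geq\frac{(n-1)(n-4)}{n(n-3)}\,(|T|-\beta_0).$$
Equality holds when $n$ is even and $T$ is the class of type $[2^{n/2}]$.
\end{cor}
\begin{proof}
We have $\beta_0=\sum_{\tau\in T}\tc^{(n-1,1)}(\tau)$, so we may compare the two sides term by term. For elements with $c_1\geq2$, use Theorem \ref{ratio}. For the others, Lemma \ref{few} and Table \ref{tab-2} give $1-\tc^\alpha\geq(n-4)/(n-3)$, while $1-\tc^{(n-1,1)}\leq n/(n-1)$. Both are equalities for the type $[2^{n/2}]$ and $\alpha=(n-2,2)$.
\end{proof}

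\section{The second eigenvalues of the graphs $G_k$}\label{s-4}
For $k\geq1$ the sum of $T_k$ need not be central, and we estimate its operator norm in unitary irreducible representations. Fix a cycle type $\omega$ without fixed points on $m\geq2$ points. For $X\subseteq[n]$ with $|X|=n-m$, let $K_X\in\mathbb CS_n$ be the average of the permutations that fix $X$ pointwise and have type $\omega$ on $[n]\setminus X$. This element is self-adjoint and has norm at most $1$. It acts as the scalar $\tc^\mu(\omega)$ on the $\mu$-isotypic part of the restriction to $\mathrm{Sym}([n]\setminus X)$. For $0\leq k\leq m$, put
$$W(n,k)=\sum_{X\subseteq[n]\setminus[k],\ |X|=n-m}K_X.$$
If $T$ is the class of type $\omega$ with $n-m$ fixed points added, then $\sum_{\tau\in T_k}\tau$ is a positive multiple of $W(n,k)$. We write $\|\cdot\|_\alpha$ for the norm in the representation $\alpha$. All permutations in $W(n,k)$ have the same sign, so $\|W(n,k)\|_\alpha=\|W(n,k)\|_{\alpha'}$.

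For $n\geq m+2$, the difference of the $(k+1)$st and $(k+2)$nd unit vectors of $\mathbb C^n$ is an eigenvector of $W(n,k)$, with eigenvalue
\begin{equation}\label{w}
w(n,k)=\binom{n-k-1}{n-m-1}-\frac1{m-1}\binom{n-k-2}{n-m}.
\end{equation}
In particular,
\begin{equation}\label{w2}
w(m+2,k)=\frac{m+2}2-\frac1{m-1}\binom k2=\frac{m+2-k}2\,t_k,\quad\mbox{where }t_k=1+\frac{k(m-k)}{(m-1)(m+2-k)}.
\end{equation}
We shall prove that $\|W(n,k)\|_\alpha\leq w(n,k)$ for all nonlinear $\alpha$. As in the treatment of cycles in \cite{LXZ3}, we begin with one and two fixed points, splitting the sum according to the fixed points, and then apply the recursion of \cite{HHC}.

\begin{lem}\label{one}
Let $2\leq k\leq m-1$, let $\kappa\vdash m+1$ be nonlinear, and put $Y=W(m+1,k)$. Then $\|Y\|_\kappa\leq t_k$, unless $k=2$, $\omega=[2^{m/2}]$ and $\kappa$ or $\kappa'$ is $(m-1,2)$. In that case we still have $Y\geq-1$ on $(m-1,2)$.
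\end{lem}
\begin{proof}
The sum $Y=\sum_{j>k}K_{\{j\}}$ has $s=m+1-k\leq m-1$ terms. For $\mu\subset\kappa$ of size $m$, let $\Pi_j^\mu$ be the projection onto the constituent $\mu$ for the stabilizer of $j$. Then $K_{\{j\}}=\sum_\mu\tc^\mu(\omega)\Pi_j^\mu$, and Schur's lemma gives
\begin{equation}\label{schur}
0\leq\sum_{j>k}\Pi_j^\mu\leq\sum_{j=1}^{m+1}\Pi_j^\mu=\frac{(m+1)d_\mu}{d_\kappa}.
\end{equation}
On $\kappa=(m,1)$ we have $K_{\{j\}}=(m\Pi_j^{(m)}-1)/(m-1)$. So $-s/(m-1)\leq Y\leq k/(m-1)$, and the norm is at most $1$. If $L(\kappa)\geq2$ and no $\mu$ is exceptional for $\omega$, then Lemma \ref{few} gives $\|Y\|_\kappa\leq s/(m-1)\leq1$.

We may now assume that $\kappa$ arises by adding a cell to a partition in the left half of Table \ref{tab-2}. Add up the positive values $\chi^\mu(\omega)$ and the negative ones separately, and let $N$ be the larger of the two absolute values. By (\ref{schur}), $\|Y\|_\kappa\leq(m+1)N/d_\kappa$. This is at most $1$ in the following cases, where $N$ is bounded by means of (\ref{poly}), (\ref{quot}) and the formula for two-row characters:
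$$
\begin{array}{llll}
\omega&\kappa&d_\kappa&\mbox{bound on }N\\ \hline
{[3^2]}&(4,3),\ (3,3,1)&14,\ 21&2,\ 2\\
{[3^3]}&(4,3,3)&210&12\\
{[2^a]}&(a,a,1),\ 3\leq a\leq7&21,\ 84,\ 330,\ 1287,\ 5005&3,\ 8,\ 10,\ 25,\ 35\\
{[2^a]}&(a+1,a),\ 5\leq a\leq7&132,\ 429,\ 1430&10,\ 20,\ 35\\
{[2^a]}&(m-2,3),\ m\geq8&(m+1)m(m-4)/6&m/2\\
{[2^a]}&(m-2,2,1),\ m\geq6\quad&(m+1)(m-1)(m-3)/3\quad&m/2
\end{array}
$$

There remain $\kappa=(4,3)$, $(5,4)$ and $(m-1,2)$, with $\omega=[2^{m/2}]$. In each case $K_{\{j\}}$ has two eigenvalues $x>0>-y$, and the sum over all $j$ is a scalar $z$. Thus
$$-\min\{sy,\ kx-z\}\leq Y\leq\min\{sx,\ z+ky\}.$$

For $(4,3)$ we have $(x,y,z)=(\frac13,\frac35,0)$. For $k=2,3,4,5$ the norm is at most $\frac65,\frac43,\frac43,\frac65$, while $t_k=\frac{19}{15},\frac{34}{25},\frac75,\frac43$.

For $(5,4)$ we have $(x,y,z)=(\frac37,\frac17,\frac37)$. The norm is at most $1$ unless $k=5$ or $6$, and then it is at most $\frac97<\frac{10}7=t_k$.

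For $(m-1,2)$ we have $x=1/(m-3)$ and $y=1/(m-1)$, so $-1\leq Y\leq s/(m-3)$. The upper bound is at most $t_k$ if $k\geq4$, or if $k=3$ and $m\geq6$. If $k=3$ and $m=4$, then $Y=\frac43(\Pi_4+\Pi_5)-\frac23$ with $\Pi_j=\Pi_j^{(2,2)}$. In a standard tableau of shape $(3,2)$ with $5$ in the first row, the contents of $4$ and $5$ differ by $2$. Young's orthogonal form therefore gives $\|\Pi_4\Pi_5\|=\|\Pi_5(4,5)\Pi_5\|=\frac12$. Hence $\|\Pi_4+\Pi_5\|\leq\frac32$ and $Y\leq\frac43=t_3$.
\end{proof}

\begin{lem}\label{two}
If $n=m+2$, $0\leq k\leq m$ and $L(\alpha)\geq2$, then $\|W(n,k)\|_\alpha\leq w(n,k)$.
\end{lem}
\begin{proof}
Write $W=W(n,k)$. For $k=m$ there is a single term and $w(n,m)=1$. Let $\sigma$ and $\sigma^-$ have type $\omega$ with two fixed points and one fixed point added, respectively. The operator $Z=W(n,0)$ is the scalar $\binom n2\tc^\alpha(\sigma)$. Theorem \ref{ratio} gives $|Z|\leq n/2$, which is the case $k=0$. The operator $Z_i=\sum_{j\neq i}K_{\{i,j\}}$ acts as $z_\kappa=(n-1)\tc^\kappa(\sigma^-)$ on the constituent $\kappa$ for the stabilizer of $i$.

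Let $k=1$, so that $W=Z-Z_1$ and $w(n,1)=n/2$. Put $\pi_\kappa=d_\kappa/d_\alpha$. By (\ref{avg}), $Z=\frac n2\sum_\kappa\pi_\kappa z_\kappa$. Also $n\pi_\kappa\geq1$, because $\alpha$ occurs in the representation induced from $\kappa$. If no $\kappa$ is exceptional for $\sigma^-$, then all $|z_\kappa|\leq1$ by Lemma \ref{few}, and
$$|Z-z_\kappa|\leq\Big|\frac n2\pi_\kappa-1\Big|+\frac n2(1-\pi_\kappa)\leq\frac n2.$$
Otherwise $\alpha$ appears in (\ref{list}). For $\alpha=(n-3,2,1)$ we have $Z=0$. In each other case of (\ref{list}), exactly one $z_\kappa$ is nonzero; this follows from (\ref{poly}) and the fact that $(4,3,2)$ has $2$-core $(2,1)$. So $Zz_\kappa\geq0$ for every $\kappa$. Table \ref{tab-2} gives $|z_\kappa|\leq2$, and hence $|Z-z_\kappa|\leq\max\{|Z|,2\}\leq n/2$.

Let $2\leq k\leq m-1$. Then $2W=\sum_{i>k}Y_i$, where $Y_i=\sum_{j>k,\,j\neq i}K_{\{i,j\}}$ is a copy of $W(m+1,k)$ in the stabilizer of $i$. Lemma \ref{one} and (\ref{w2}) give the assertion, except possibly for the upper bound
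$$W\leq w(n,2)=\frac n2-\frac1{n-3}$$
when $k=2$, $\omega=[2^{m/2}]$, $n\geq6$, and $\alpha$ is $(n-2,2)$, $(n-3,3)$ or $(n-3,2,1)$. In these cases we use
$$W=Z-Z_1-Z_2+K_{\{1,2\}}.$$
By (\ref{poly}), $z_{(n-3,2)}=1$ and $z_{(n-3,1,1)}=-(n-1)/(n-3)$, and the other $z_\kappa$ that occur are nonnegative.

For $\alpha=(n-2,2)$ we have $Z=\frac{(n-1)(n-4)}{2(n-3)}=w(n,2)-1$, so $W\leq Z+1=w(n,2)$.

For $\alpha=(n-3,3)$ we have $Z=\frac{3(n-4)}{2(n-5)}$. If $n\geq8$, then $W\leq3<w(n,2)$. If $n=6$, then $Z_1=Z_2=1$ and $W\leq2<\frac83=w(6,2)$.

For $\alpha=(n-3,2,1)$ we have $Z=0$. If $n\geq8$, then $W\leq\frac{2(n-1)}{n-3}+1\leq\frac{19}5\leq w(n,2)$. If $n=6$, then $Z_i=1-\frac83\Pi_i$, where $\Pi_i$ projects onto the constituent $(3,1,1)$. The removed cell has content $0$ and the removable cells of $(3,1,1)$ have contents $\pm2$, so Young's orthogonal form again gives $\|\Pi_1+\Pi_2\|\leq\frac32$. On the $(2,2)$-isotypic part for $\mathrm{Sym}(\{3,4,5,6\})$ both projections vanish, and $W=-1$. On its orthogonal complement $K_{\{1,2\}}=-\frac13$, and $W\leq-2+4-\frac13<\frac83$.
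\end{proof}

\begin{lem}\label{all}
If $n\geq m+2$, $0\leq k\leq m$ and $\alpha\vdash n$ is nonlinear, then $\|W(n,k)\|_\alpha\leq w(n,k)$.
\end{lem}
\begin{proof}
First let $\alpha=(n-1,1)$, and put $f=n-m$, $g=m-k$ and $r=f+g$. The standard module is the sum of three spaces of vectors with sum zero: those supported off $[k]$, those constant on both $[k]$ and its complement, and those supported on $[k]$. The second is present only for $k\geq1$, and the third only for $k\geq2$. Since $K_X$ sends a point outside $X$ uniformly to the other $m-1$ such points, $W(n,k)/\binom rf$ acts on these spaces as
$$\xi=\frac fr-\frac{g(g-1)}{r(r-1)(m-1)}=\frac{w(n,k)}{\binom rf},\qquad\xi'=\frac fr-\frac{g(f+1)}{r(m-1)},\qquad\xi''=-\frac1{m-1}$$
(for cycles, see \cite{SZ}). If $k=0$, then $\xi=(f-1)/(n-1)>0$. If $k\geq1$, then $g\leq m-1$, so $\xi\geq1/r$ and $-1/r\leq\xi'\leq\xi$. If $k\geq2$, then $r(m-1)\xi\geq f(g+1)-g\geq r$, so $|\xi''|\leq\xi$. This settles level one.

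For $L(\alpha)\geq2$ we use induction on $n-k$. The case $k=m$ is trivial, and the case $n=m+2$ is Lemma \ref{two}. Otherwise, the terms of $W(n,k)$ with $k+1\notin X$ add up to $W(n,k+1)$. The other terms form a copy of $W(n-1,k)$ in the stabilizer of $k+1$, and all constituents of $\alpha$ for this stabilizer are nonlinear. By Pascal's rule applied to (\ref{w}),
$$\|W(n,k)\|_\alpha\leq w(n,k+1)+w(n-1,k)=w(n,k).\qedhere$$
\end{proof}

We come to the main result of the paper.

\begin{thm}\label{main}
Let $T\subseteq S_n\setminus\{e\}$ be a nonempty normal set with $m=\max_{\tau\in T}|\supp(\tau)|\leq n-2$, and let $0\leq k\leq m$. Then every nontrivial eigenvalue of $G_k=\Cay(S_n,T_k)$ lies in $[-\beta_k,\beta_k]$, and $\Lambda(T_k)=\beta_k$, where $\beta_k$ is given by (\ref{beta}). Consequently,
$$\lambda_2(G_k)=\max\Big\{\beta_k,\ \sum_{\tau\in T_k}\sgn(\tau)\Big\}.$$
For $k<m$, the graph $G_k$ is connected if and only if $T_k$ contains an odd permutation.
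\end{thm}
\begin{proof}
The element $\sum_{\tau\in T_k}\tau$ is a positive combination of the operators $W(n,k)$ belonging to those classes in $T$ whose supports have size at least $k$. The same combination of the numbers $w(n,k)$ is its eigenvalue on the difference of the $(k+1)$st and $(k+2)$nd unit vectors, which is $\beta_k$. This vector lies in the standard module. Lemma \ref{all} and the triangle inequality now give the first two assertions.

The two remaining eigenvalues of $G_k$ are $|T_k|$ and $\sum_{\tau\in T_k}\sgn(\tau)$, so the formula for $\lambda_2(G_k)$ follows. If $k<m$, then some element of $T_k$ moves $k+1$, and $\beta_k<|T_k|$. Thus $\lambda_2(G_k)<|T_k|$ exactly when $T_k$ contains an odd permutation.
\end{proof}

The same proof applies when the classes carry arbitrary nonnegative weights. We record two special cases.

\begin{cor}\label{cor}
Let $T$ be as in Theorem \ref{main}. Then the spectral gap of $\Cay(S_n,T)$ is
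$$\min\Big\{\frac1{n-1}\sum_{\tau\in T}|\supp(\tau)|,\ \ 2\,|T\setminus A_n|\Big\}.$$
If $T\subseteq A_n$, then $\lambda_2(\Cay(A_n,T_k))=\beta_k$ for $0\leq k\leq m$.
\end{cor}
\begin{proof}
The first statement is the case $k=0$, since $1-\tc^{(n-1,1)}(\tau)=|\supp(\tau)|/(n-1)$. In the second, $G_k$ consists of two copies of $\Cay(A_n,T_k)$.
\end{proof}

\begin{remark}
Corollary \ref{cor} answers the question of \cite{HHC} on the $15$ remaining families for all $n\geq7$; for sufficiently large $n$ the answer is contained in \cite{LZ}. It also explains that list. In $S_7$, the classes with nontrivial cycles $[2]$, $[3]$, $[2^2]$, $[4]$, $[3\,2]$, $[5]$ contribute $35$, $-35$, $-70$, $280$, $490$, $-420$ to $\beta_0-\sum_{\tau\in T}\sgn(\tau)$. The $15$ families are exactly the connected ones for which the total is negative.
\end{remark}

\begin{remark}
The hypothesis $m\leq n-2$ cannot be replaced by $m\leq n-1$. If $n\geq5$ is odd and $T$ is the class of $(n-1)$-cycles, then $\beta_0=0$ and the sign eigenvalue is negative. However, $(n-2,2)'$ gives a positive eigenvalue by (\ref{poly}).
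\end{remark}

\section{Further research}\label{s-5}
For a union of several classes, some of which have fewer than two fixed points, Corollary \ref{gap} determines $|T|-\Lambda(T)$ only up to a factor $1-O(1/n)$. Once weights are allowed, no bound on the level is enough to capture $\Lambda(T)$ exactly \cite[Theorem 1.9]{PP}. Lv and Zhou \cite{LZ} decided in many unweighted cases whether the standard representation gives the largest eigenvalue below the degree. The mixed case that they left open is not settled by our results.

\begin{prob}
Which normal sets $T$, containing both elements with at least two fixed points and elements with at most one, satisfy $\Lambda(T)=\beta_0$?
\end{prob}

For $(n-1)$-cycles, it is shown in \cite{LXZ3} that the representation giving $\Lambda(T_k)$ depends on $k$ and on the parity of $n$. Lemma \ref{one} bounds $\Lambda(T_k)$ for other classes with one fixed point, but does not identify it.

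\begin{prob}
Determine $\Lambda(T_k)$ for $k\geq1$ when $T$ is an arbitrary conjugacy class with exactly one fixed point.
\end{prob}

\end{document}
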